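\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ap}{\mathscr{A}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{remark}
\newtheorem{question}{Question}

\title[Nonlinear harmonic morphisms]{Nonlinear harmonic morphisms\\ have bounded distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C65, 31C45, 35J92, 58E20}
\keywords{Harmonic morphism, $p$-Laplacian, quasiregular map, bounded length distortion.}

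\begin{document}

\begin{abstract}
We prove that a nonconstant continuous map from a domain of $\R^n$ to $\R^n$ is quasiregular, up to a reflection, as soon as it pulls back the solutions of one measurable equation of $n$-Laplace type to solutions of another.
Heinonen, Kilpel\"ainen and Martio obtained this converse of Reshetnyak's morphism theorem in 1992 for sense-preserving maps; we show that no topological hypothesis is needed.
Moreover, we characterize the maps that pull back $p$-harmonic functions to solutions of a given measurable equation of $p$-Laplace type, assumed symmetric if $p=2$.
Finally, we show that for $p\ne n$ and $p\ge n-2$ the nonconstant ones have bounded length distortion, again up to a reflection, and determine the equation up to a constant factor.
The range $p<n-2$ is settled only for light maps and for maps of class $W^{1,n-2}_\loc$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
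\tableofcontents

\section{Introduction}

Given two elliptic equations, one calls \emph{harmonic morphisms} the continuous changes of variables that turn local solutions of the one into local solutions of the other.
For Laplace--Beltrami operators, Fuglede \cite{Fu} and Ishihara \cite{Is} identified them with the semiconformal harmonic maps.
In particular, \emph{a nonconstant harmonic morphism between Riemannian manifolds of the same dimension $n\ge3$ is a local homothety}.
Smooth morphisms of the $p$-Laplacian are treated in \cite{BG,Lo}.

We are concerned with nonlinear equations whose coefficients are only measurable.
Let $n\ge2$, $1<p<\infty$, and let $\Omega\subset\R^n$ be a domain.
We denote by $\Ap_p$ the usual class of operators $A(x,\xi)$ of $p$-Laplace type; see Section~\ref{ss:operators}.
Continuous weak solutions of $\div A(x,\nabla u)=0$ are called \emph{$A$-harmonic}.
For $A,A'\in\Ap_p$, a continuous map $f:\Omega\to\R^n$ is an \emph{$(A,A')$-harmonic morphism} if $u\circ f$ is $A$-harmonic in $f^{-1}(V)$ whenever $u$ is $A'$-harmonic in an open set $V$.
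Note that nothing is assumed about the differentiability of $f$, its orientation or its fibers.

There are two classical families of examples, defined in Section~\ref{ss:maps}.
Quasiregular maps are harmonic morphisms for $p=n$.
This discovery of Reshetnyak \cite{Re}, developed in \cite{GLM} and \cite[Chapter 14]{HKM}, underlies his proof that nonconstant quasiregular maps are discrete and open.
Maps of bounded length distortion (BLD) are harmonic morphisms for every $p$, by Martio and V\"ais\"al\"a \cite{MV}.

The converse problem was studied by Heinonen, Kilpel\"ainen and Martio \cite{HKM92}.
They proved that \emph{for $p=n$ every sense-preserving harmonic morphism is quasiregular}.
Later, Manfredi and Vespri \cite{MaVe} settled the case in which both equations are the $n$-Laplace equation, and Latvala \cite{La} studied harmonic morphisms in the fine topology.
To our knowledge, it has remained open whether the hypothesis on the orientation can be removed, that is, whether the morphism property by itself characterizes quasiregular maps.
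The difficulty is topological.
Light sense-preserving maps are discrete \cite{TY}, but for $n\ge3$ light open maps need not be \cite{Wi}.

Our main result removes the hypothesis.
The proof is in Section~\ref{s:conformal}.

\begin{thm}\label{thmA}
Let $f:\Omega\to\R^n$ be continuous and nonconstant.
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $f$ is an $(A,A')$-harmonic morphism for some $A,A'\in\Ap_n$.
\item $f$, or its composition with a reflection, is quasiregular.
\end{enumerate}
In particular, (i) implies that $f$ is discrete and open.
The dilatation in (ii) is bounded in terms of $n$ and the structure constants of $A$ and $A'$.
\end{thm}

Our other results concern general exponents.
Here the equation in the target is the $p$-Laplace equation, whose operator $|\xi|^{p-2}\xi$ we denote by $\Delta_p$, while the equation in the source is still measurable.
We call $A\in\Ap_p$ \emph{admissible} if $p\ne2$, or if $p=2$ and $A(x,\cdot)$ is a gradient for almost every $x$.
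For a linear operator with $p=2$, this means that the coefficient matrix is symmetric.
We first prove a counterpart of the theorem of Fuglede and Ishihara.

\begin{thm}\label{thmB}
Let $A\in\Ap_p$ be admissible and let $f:\Omega\to\R^n$ be continuous.
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $f$ is an $(A,\Delta_p)$-harmonic morphism.
\item The components of $f$ are $A$-harmonic, and there is $\lambda:\Omega\to[0,\infty)$ such that, for almost every $x$ and every $\xi\in\R^n$,
\begin{equation}\label{eq:conformal}
Df(x)\,A\bigl(x,Df(x)^T\xi\bigr)=\lambda(x)\,|\xi|^{p-2}\xi .
\end{equation}
\end{enumerate}
\end{thm}

Identity \eqref{eq:conformal} gives $|Df|^n\le K|J_f|$, where $J_f=\det Df$, but it says nothing about the sign of $J_f$.
This sign is recorded by the \emph{multiplicity} $\sigma=\lambda/J_f$.
For a smooth local diffeomorphism, differentiation shows that $\sigma$ is locally constant.
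We prove that it is constant even though $f$ is not known to be discrete.

\begin{thm}\label{thmC}
Let $p\ne n$, let $A\in\Ap_p$ be admissible, and let $f:\Omega\to\R^n$ be continuous and nonconstant.
Assume that $p\ge n-2$.
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $f$ is an $(A,\Delta_p)$-harmonic morphism.
\item $f$, or its composition with a reflection, is BLD, and there is a constant $c>0$ such that, for almost every $x\in\Omega$ and every $\xi$,
\begin{equation}\label{eq:pullback}
A\bigl(x,Df(x)^T\xi\bigr)=c\,|J_f(x)|\,Df(x)^{-1}|\xi|^{p-2}\xi .
\end{equation}
\end{enumerate}
For $p<n-2$, the equivalence holds if $f\in W^{1,n-2}_\loc$ or if $f$ is light.
\end{thm}

Theorems~\ref{thmB} and~\ref{thmC} are proved in Sections~\ref{s:pointwise} and~\ref{s:constancy}.
In dimensions two and three, Theorem~\ref{thmC} covers every $p\ne n$.
For $p=2$ and $n\in\{3,4\}$, it extends the homothety theorem quoted above to measurable metrics in the source; see Corollary~\ref{cor:metric}.

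Several techniques are borrowed.
Studying a map through the pull-back of a singular solution is the method of \cite{Re,HKM92}.
We use no result of \cite{HKM92}, and we claim no novelty for openness or for sense-preserving maps.
Testing with solutions of prescribed $2$-jet goes back to \cite{Fu,Is}.
The constancy of $\sigma$ is an analogue, for infinitely many weighted sheets, of Almgren's theorem that the graph of a $Q$-valued Lipschitz map has no interior boundary; see \cite{DS}.
The new steps are the count of the points of a fiber in Proposition~\ref{prop:discrete} and the descending induction of Proposition~\ref{prop:descent}.

For $p\ne n$ our answer is not complete: we treat neither measurable equations in the target nor arbitrary maps with $p<n-2$.
These problems are stated in Section~\ref{s:questions}.

\section{Nonlinear potential theory}

\subsection{Operators}\label{ss:operators}
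A map $A:\R^n\times\R^n\to\R^n$ belongs to $\Ap_p$ if it is measurable in $x$, continuous in $\xi$, and there are \emph{structure constants} $0<\alpha\le\beta$ such that, for almost every $x$,
\begin{gather*}
A(x,\xi)\cdot\xi\ge\alpha|\xi|^p,\qquad |A(x,\xi)|\le\beta|\xi|^{p-1},\qquad A(x,t\xi)=|t|^{p-2}t\,A(x,\xi),\\
\bigl(A(x,\xi)-A(x,\xi')\bigr)\cdot(\xi-\xi')>0
\end{gather*}
for all $t\ne0$ and $\xi\ne\xi'$.
Solutions, supersolutions and subsolutions are understood in $W^{1,p}_\loc$.
Unless we say otherwise, $C$ and $c$ denote positive constants that depend only on $n$, $p$ and the structure constants, and $a\lesssim b$ means $a\le Cb$.

\subsection{Harmonic functions}
A nonconstant $A$-harmonic function in a domain attains neither its maximum nor its minimum.
If $u$ is $A$-harmonic in $B(x,2r)$, then
\begin{equation}\label{eq:osc}
\Bigl(\osc_{B(x,r)}u\Bigr)^p\lesssim r^{p-n}\int_{B(x,2r)}|\nabla u|^p ,
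\end{equation}
and, if $u\ge0$, Harnack's inequality $\sup_{B(x,r)}u\lesssim\inf_{B(x,r)}u$ holds; see \cite[Chapters 3 and 6]{HKM}.
By \eqref{eq:osc} and Stepanov's theorem, $u$ is differentiable almost everywhere.

\subsection{Supersolutions and subsolutions}

\begin{proposition}\label{prop:super}
Let $v\ge0$ be continuous in $B(x,16r)$.
\begin{enumerate}[label=(\alph*)]
\item If $v$ is a supersolution, $p\le n$ and $\nu=-\div A(\cdot,\nabla v)$, then
\[
\inf_{B(x,r)}v\lesssim\inf_{B(x,2r)}v,
\qquad
\nu(B(x,r))\lesssim r^{n-p}\Bigl(\inf_{B(x,r)}v\Bigr)^{p-1}.
\]
\item If $v$ is a subsolution and $\nu=\div A(\cdot,\nabla v)$, then
\[
\nu(B(x,r))\lesssim r^{n-p}\Bigl(\sup_{B(x,2r)}v\Bigr)^{p-1}.
\]
\end{enumerate}
\end{proposition}

The first estimate in (a) follows from the weak Harnack inequality, and (b) from the Caccioppoli inequality \cite[Chapter 3]{HKM}.
The second estimate in (a) follows from the lower bound of $v$ by its Wolff potential \cite[Theorem 1.6]{KM}, applied with radius $4r$ at the points of $B(x,r)$.

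The next statement combines the pasting lemma with the integrability of superharmonic functions.

\begin{proposition}[{\cite[Chapter 7]{HKM}}]\label{prop:poles}
Let $p=n$ and let $B$ be a ball.
Let $v:B\to(0,\infty]$ be continuous, not identically $\infty$, and $A$-harmonic in $\{v<\infty\}$.
Then each $v_k=\min\{v,k\}$ is a supersolution, $v\in L^n_\loc(B)$, and $\sup_k|\nabla v_k|\in L^{n-1}_\loc(B)$.
\end{proposition}

\subsection{Green functions}

\begin{proposition}[{\cite{Se}, \cite[Section 3]{Ho}}]\label{prop:green}
Let $A'\in\Ap_n$.
For every ball $B(y,R)$ there is a positive $A'$-harmonic function $g_{y,R}$ in $B(y,R)\setminus\{y\}$ such that
\[
c\log\frac R{|z-y|}\le g_{y,R}(z)\le C\log\frac R{|z-y|}
\qquad\text{for }0<|z-y|\le R/2 .
\]
\end{proposition}

We set $g_{y,R}(y)=\infty$.

\section{Maps of bounded distortion}

\subsection{Notation}
We write $tB$ for the ball concentric with $B$ whose radius is $t$ times larger, $|E|$ for Lebesgue measure, and $p'=p/(p-1)$.
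For a matrix $T$, we denote by $|T|$ the operator norm, by $\ell(T)$ the least singular value, and by $\adj T$ the adjugate, so that $T\adj T=(\det T)I$.
For a continuous map $f$ and $\overline B(x,r)\subset\Omega$, set
\[
L(x,r)=\max_{\overline B(x,r)}|f-f(x)|,
\qquad
d(x,r)=\dist\bigl(f(x),\R^n\setminus f(B(x,r))\bigr).
\]

\subsection{Quasiregular and BLD maps}\label{ss:maps}
A continuous map $f\in W^{1,n}_\loc(\Omega;\R^n)$ is \emph{quasiregular} if $|Df|^n\le KJ_f$ almost everywhere for some constant $K$, which bounds the \emph{dilatation} of $f$.
It is \emph{BLD} if in addition $K^{-1}\le|Df|\le K$ almost everywhere, for some $K$.

\subsection{Discrete open maps}
A map is \emph{light} if its fibers are totally disconnected, and \emph{discrete} if they consist of isolated points.

\begin{proposition}[{\cite{Ce,Va}; see \cite[Section I.4]{Ri}}]\label{prop:CV}
A continuous, discrete and open map $f:\Omega\to\R^n$ is either sense-preserving or sense-reversing.
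In particular, $J_f$ does not take both signs at points of differentiability.
Moreover, every point has a neighborhood in which the fibers of $f$ have bounded cardinality.
\end{proposition}

\section{The conformal exponent}\label{s:conformal}

In this section $p=n$, and $f:\Omega\to\R^n$ is a nonconstant $(A,A')$-harmonic morphism.
The Green functions are those of $A'$.

\subsection{Growth and openness}

\begin{lemma}\label{lem:growth}
There are constants $\varepsilon\in(0,1)$ and $C_1>1$ such that, whenever $\overline B(x,2r)\subset\Omega$, we have $L(x,r)>0$ and
\begin{align}
L(x,r)&\le(1-\varepsilon)L(x,2r),\label{eq:decay}\\
d(x,2r)&\ge 6L(x,2r)\Bigl(\frac{L(x,r)}{12L(x,2r)}\Bigr)^{C_1}.\label{eq:inradius}
\end{align}
In particular, $f$ is open.
\end{lemma}

\begin{proof}
Suppose that some fiber $f^{-1}(y)$ has nonempty interior.
This interior has a boundary point in $\Omega$; let $B\Subset\Omega$ be a ball centered there.
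For large $R$, Proposition~\ref{prop:poles} applies to $g_{y,R}\circ f$ in $B$.
This is absurd, because that function is infinite on a nonempty open set.
Hence $L(x,r)>0$.

Write $L=L(x,2r)$.
If $y\notin f(B(x,2r))$ and $|y-f(x)|\le2L$, then $f$ maps $B(x,2r)$ into $\overline B(y,3L)\setminus\{y\}$.
Harnack's inequality for $g_{y,6L}\circ f$ gives
\begin{equation}\label{eq:logharnack}
\log\frac{6L}{|f(x')-y|}\le C_1\log\frac{6L}{|f(x'')-y|}
\qquad\text{for all }x',x''\in\overline B(x,r).
\end{equation}

Choose $x'\in\overline B(x,r)$ with $|f(x')-f(x)|=L(x,r)=:(1-t)L$.
Let $y$ lie on the ray from $f(x)$ through $f(x')$, at distance $(1+\delta)L$ from $f(x)$, where $0<\delta<1$.
With $x''=x$, \eqref{eq:logharnack} yields $\log(6/(t+\delta))\le C_1\log6$.
Letting $\delta\to0$, we get \eqref{eq:decay} with $\varepsilon=6^{1-C_1}$.

Next, note that $d(x,2r)\le L$.
For any $y$ as in \eqref{eq:logharnack}, there is $x''\in\overline B(x,r)$ with $|f(x'')-y|\ge L(x,r)/2$.
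Take $x'=x$ and let $|y-f(x)|$ tend to $d(x,2r)$.
This gives \eqref{eq:inradius}.
\end{proof}

\subsection{Discreteness}

The next proof compares two estimates for the energy of a truncated Green function.
The total energy grows at most linearly in the level of truncation, and by \eqref{eq:decay} every point of the fiber contributes to it at a fixed linear rate.

\begin{proposition}\label{prop:discrete}
The map $f$ is discrete.
\end{proposition}

\begin{proof}
Fix $y\in\R^n$ and a ball $B$ with $\overline{2B}\subset\Omega$.
Choose $R$ with $f(2B)\subset B(y,R/2)$, and set $v=g_{y,R}\circ f$ and $v_k=\min\{v,k\}$.
By Lemma~\ref{lem:growth}, Proposition~\ref{prop:poles} applies to $v$ in $2B$.
Let $\eta\in C_c^\infty(2B;[0,1])$ equal $1$ on $B$.
Testing the supersolution $v_k$ with $\eta^n(k-v_k)\ge0$, we obtain
\begin{equation}\label{eq:upper}
\int_B|\nabla v_k|^n\le\frac{n\beta}{\alpha}\,k\int|\nabla\eta|\,|\nabla v_k|^{n-1}\le Mk ,
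\end{equation}
where $M<\infty$ does not depend on $k$.

Let $x_1,\dots,x_N$ be distinct points of $B\cap f^{-1}(y)$.
Choose $t>0$ so that the balls $B_i=B(x_i,t)$ are disjoint and contained in $B$.
Iterating \eqref{eq:decay}, we find that $|f(x)-y|\le M'|x-x_i|^a$ in $B_i$, where $a=-\log_2(1-\varepsilon)$ and $M'$ depends on $f$ and $t$.
By Proposition~\ref{prop:green}, it follows that $v\ge k$ on $\overline B(x_i,r_k)$ for large $k$, where
\[
\log(1/r_k)=C_2k+O(1).
\]
The constant $C_2$ depends only on $n$ and the structure constants.

Let $\eta_i\in C_c^\infty(B_i)$ equal $1$ near $x_i$.
For large $k$, the function $\eta_iv_k$ equals $k$ on $\overline B(x_i,r_k)$.
The formula for the conformal capacity of a ring gives
\[
\int|\nabla(\eta_iv_k)|^n\ge\omega_{n-1}k^n\Bigl(\log\frac t{r_k}\Bigr)^{1-n}
=\bigl(\omega_{n-1}C_2^{1-n}+o(1)\bigr)k ,
\]
where $\omega_{n-1}$ is the area of the unit sphere.
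Since $v\in L^n_\loc$, the norms $\|v_k\nabla\eta_i\|_{L^n}$ stay bounded.
Choosing $0\le\eta_i\le1$, we conclude that
\[
\liminf_{k\to\infty}\frac1k\int_{B_i}|\nabla v_k|^n\ge\omega_{n-1}C_2^{1-n}.
\]
Summing over $i$ and using \eqref{eq:upper}, we get $N\omega_{n-1}C_2^{1-n}\le M$.
Thus $B\cap f^{-1}(y)$ is finite.
\end{proof}

\subsection{Sobolev regularity}

\begin{proposition}\label{prop:sobolev}
The map $f$ belongs to $W^{1,n}_\loc$, is differentiable almost everywhere, and satisfies $|Df|^n\le C|J_f|$ almost everywhere.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:CV}, every point is the center of a ball $B$, of radius $r_0$, such that $\overline{3B}\subset\Omega$ and the fibers of $f|_{3B}$ have bounded cardinality.
Then
\[
\nu(E)=\int_{\R^n}\#\bigl(E\cap f^{-1}(y)\bigr)\,\dd y
\]
is a finite Borel measure on $3B$, and $d(x,s)^n\lesssim|f(B(x,s))|\le\nu(B(x,s))$.
If $L(x,r)>L(x,2r)/4$, then \eqref{eq:inradius} gives $L(x,r)\lesssim d(x,2r)$.
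So, in all cases,
\begin{equation}\label{eq:iteration}
\frac{L(x,r)}r\le\frac12\,\frac{L(x,2r)}{2r}+C\Bigl(\frac{\nu(B(x,2r))}{r^n}\Bigr)^{1/n}
\qquad\text{for }x\in B,\ r\le r_0 .
\end{equation}
For almost every $x$, the last term is bounded in $r$.
At such points $L(x,r)/r$ is bounded, by iteration, and Stepanov's theorem shows that $f$ is differentiable almost everywhere.
By Fubini's theorem, the last term in \eqref{eq:iteration} is also bounded in $L^n(B)$, uniformly in $r$.
Iterating again, we see that $\|L(\cdot,r)/r\|_{L^n(B)}$ is bounded.
Hence the difference quotients of $f$ are bounded in $L^n(B)$, and $f\in W^{1,n}(B)$.

Suppose that $f$ is differentiable at $x$ and $T=Df(x)\ne0$.
Then $L(x,r)=|T|r+o(r)$.
If $e$ is a unit vector with $|T^Te|=\ell(T)$, then $e\cdot(f-f(x))\le2\ell(T)r+o(r)$ on $B(x,2r)$.
Thus $d(x,2r)\le2\ell(T)r+o(r)$.
Letting $r\to0$ in \eqref{eq:inradius} gives $|T|\lesssim\ell(T)$, and so $|T|^n\lesssim|\det T|$.
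\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
(i)$\Rightarrow$(ii).
By Lemma~\ref{lem:growth} and Proposition~\ref{prop:discrete}, $f$ is open and discrete.
By Proposition~\ref{prop:CV}, we may assume that $J_f\ge0$ almost everywhere, after composing with a reflection.
Proposition~\ref{prop:sobolev} now says that $f$ is quasiregular, with the stated bound.

(ii)$\Rightarrow$(i).
A quasiregular map is an $(A,\Delta_n)$-harmonic morphism for some $A\in\Ap_n$; see \cite[Theorem 14.39]{HKM}.
Reflections preserve $n$-harmonic functions.
\qed

\section{Morphisms of the \texorpdfstring{$p$}{p}-Laplacian}\label{s:pointwise}

\subsection{Conservation laws}

We first determine the homogeneous fluxes that are conserved by all $p$-harmonic functions.

\begin{lemma}\label{lem:laws}
Let $b:\R^n\to\R^n$ be continuous, with $b(t\xi)=t^{p-1}b(\xi)$ for $t>0$.
Suppose that $\div b(\nabla u)=0$, in the sense of distributions, for every smooth $p$-harmonic function $u$ without critical points.
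Then $b(\xi)=\lambda|\xi|^{p-2}\xi+S\xi$, where $\lambda\in\R$, $S$ is skew-symmetric, and $S=0$ if $p\ne2$.
\end{lemma}

\begin{proof}
The maps $b$ that satisfy the hypotheses form a linear space.
It is closed under locally uniform limits and invariant under $b\mapsto O^Tb(O\,\cdot)$ for $O\in SO(n)$.
By convolution on $SO(n)$, those that are smooth away from $0$ are dense in it.
Since the conclusion describes a finite-dimensional space, we may assume that $b$ is smooth away from $0$.

Let $F(\xi)=|\xi|^p/p$, whose Hessian $(F_{ij})$ is positive definite for $\xi\ne0$.
Fix $\xi\ne0$ and a symmetric matrix $H$ with $\tr(D^2F(\xi)H)=0$.
By the Cauchy--Kovalevskaya theorem, there is an analytic $p$-harmonic function $u$ near $0$ with $\nabla u(0)=\xi$ and $D^2u(0)=H$.
Hence $\tr(Db(\xi)H)=0$.
Therefore the symmetric part $(e_{ij})$ of $Db$ has the form $e_{ij}=\kappa F_{ij}$, where $\kappa$ is smooth on $\R^n\setminus\{0\}$ and homogeneous of degree $0$.

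Every symmetrized gradient satisfies Saint-Venant's relations
\[
\partial_k\partial_le_{ij}+\partial_i\partial_je_{kl}-\partial_i\partial_le_{jk}-\partial_j\partial_ke_{il}=0 .
\]
When we substitute $e_{ij}=\kappa F_{ij}$, the terms with third and fourth derivatives of $F$ cancel.
Denoting derivatives of $\kappa$ by subscripts, we are left with
\[
\kappa_{kl}F_{ij}+\kappa_{ij}F_{kl}-\kappa_{il}F_{jk}-\kappa_{jk}F_{il}=0 .
\]
Let $(F^{ij})$ be the inverse of $(F_{ij})$.
Contracting with $F^{ij}F^{kl}$ gives
\[
(2n-2)\sum_{k,l}F^{kl}\kappa_{kl}=0 .
\]
By homogeneity, $\kappa$ attains its maximum in the connected set $\R^n\setminus\{0\}$.
By Hopf's maximum principle, it equals a constant $\lambda$.
So $b-\lambda\nabla F$ has zero symmetrized gradient, and it is affine with skew-symmetric linear part.
Homogeneity of degree $p-1$ gives the conclusion.
\end{proof}

\subsection{The multiplicity}
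Suppose that $f$ satisfies (ii) of Theorem~\ref{thmB}.
Multiplying \eqref{eq:conformal} by $\xi$, we get
\[
\alpha|Df^T\xi|^p\le\lambda|\xi|^p\le\beta|Df^T\xi|^p .
\]
Thus $\lambda$ is comparable to both $|Df|^p$ and $\ell(Df)^p$.
In particular, $Df$ is invertible almost everywhere in the set $\mathcal R=\{Df\ne0\}$.
The \emph{multiplicity} of $f$ is the function $\sigma$ that equals $\lambda/J_f$ on $\mathcal R$ and $0$ elsewhere.
We have
\begin{equation}\label{eq:sigma}
c|Df|^{p-n}\le|\sigma|\le C|Df|^{p-n}\quad\text{on }\mathcal R
\end{equation}
and, almost everywhere in $\Omega$,
\begin{equation}\label{eq:flux}
A(x,Df^T\xi)=\sigma\adj(Df)\,|\xi|^{p-2}\xi .
\end{equation}
The vector fields $V_i=A(\cdot,\nabla f_i)=\sigma\adj(Df)e_i$ are divergence free, lie in $L^{p'}_\loc$, and satisfy $V_i\cdot\nabla f_j=\lambda\delta_{ij}$.
Therefore the product and chain rules give, for every $W\in C^1(\R^n;\R^n)$,
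\begin{equation}\label{eq:div}
\div\bigl(\sigma\adj(Df)\,W\circ f\bigr)=\lambda\,(\div W)\circ f .
\end{equation}

\subsection{Proof of Theorem~\ref{thmB}}
(ii)$\Rightarrow$(i).
A $p$-harmonic function $u$ is of class $C^1$ \cite{To}, so $W=|\nabla u|^{p-2}\nabla u$ is continuous and divergence free.
Apply \eqref{eq:div} to local mollifications of $W$ and pass to the limit.
By \eqref{eq:flux}, the result says that $u\circ f$ is $A$-harmonic.

(i)$\Rightarrow$(ii).
Linear functions are $p$-harmonic, so the components of $f$ are $A$-harmonic.
Almost every $x_0$ has the following properties: $f$ is differentiable at $x_0$; $x_0$ is an $L^p$-Lebesgue point of $Df$ with value $T=Df(x_0)$; the map $a=A(x_0,\cdot)$ satisfies the structure conditions, and is a gradient if $p=2$; and $x_0$ is a Lebesgue point of $x\mapsto A(x,\cdot)\in C(\overline B(0,1);\R^n)$.
Fix such a point.

The maps $f_r(x)=(f(x_0+rx)-f(x_0))/r$ converge to $x\mapsto Tx$, locally uniformly and in $W^{1,p}_\loc$.
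Let $u$ be smooth and $p$-harmonic near a point $z_0$.
Since $p$-harmonicity is invariant under translations and dilations, $w_r=u(z_0+f_r)$ solves $\div A(x_0+rx,\nabla w_r)=0$ in a fixed ball around $0$.
Set $w(x)=u(z_0+Tx)$.
Then $\nabla w_r\to\nabla w$ in $L^p$, and $A(x_0+rx,\nabla w_r)\to a(\nabla w)$ in $L^1$.
Hence $w$ is $a$-harmonic near $0$.

If $T=0$, then \eqref{eq:conformal} holds with $\lambda=0$.
Suppose that $T\ne0$ is singular, and let $e$ be a unit vector orthogonal to its range.
Take for $u$ the radial fundamental solution of the $p$-Laplacian with pole $z_0+e$.
Then $w$ is a strictly monotone function of $1+|Tx|^2$, which contradicts the strong maximum principle.

Finally, let $T$ be invertible.
A linear change of variables shows that $b(\xi)=Ta(T^T\xi)$ satisfies the hypotheses of Lemma~\ref{lem:laws}.
If $p=2$, then $b$ is a gradient, so $S=0$ in this case too.
This proves \eqref{eq:conformal}, and $\lambda>0$ by ellipticity.
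\qed

\section{Constancy of the multiplicity}\label{s:constancy}

In this section $p\ne n$, the operator $A\in\Ap_p$ is admissible, and $f$ is a nonconstant $(A,\Delta_p)$-harmonic morphism.
We write $\mu(E)=\int_E|Df|^p$.

\subsection{Local estimates}

\begin{lemma}\label{lem:mass}
Suppose that $\overline B(x,16r)\subset\Omega$.
For $y\in\R^n$ and $h>0$, set $E=B(x,r)\cap f^{-1}(B(y,h))$.
\begin{enumerate}[label=(\alph*)]
\item If $p<n$, then $0<L(x,2r)\lesssim L(x,r)$ and $\mu(E)\lesssim h^n\bigl(r/L(x,r)\bigr)^{n-p}$.
\item If $p>n$, then $\mu(E)\lesssim h^n\bigl((L(x,2r)+h)/r\bigr)^{p-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=(p-n)/(p-1)$, and consider the Aubin--Talenti profile
\[
u(z)=\bigl(|z-y|^{p'}+h^{p'}\bigr)^{\gamma/p'} .
\]
Its flux
\[
W=|\nabla u|^{p-2}\nabla u=|\gamma|^{p-2}\gamma\,\bigl(|z-y|^{p'}+h^{p'}\bigr)^{-n/p'}(z-y)
\]
is of class $C^1$.
By \eqref{eq:flux} and \eqref{eq:div}, the function $v=u\circ f$ satisfies
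\[
\div A(\cdot,\nabla v)=n|\gamma|^{p-2}\gamma\,\lambda\,h^{p'}\bigl(|f-y|^{p'}+h^{p'}\bigr)^{-1-n/p'} .
\]
So $v$ is a supersolution if $p<n$ and a subsolution if $p>n$.
In both cases, the measure $\nu$ of Proposition~\ref{prop:super} satisfies $\mu(E)\lesssim h^n\nu(B(x,r))$.

If $p>n$ and $E\ne\emptyset$, then $v\lesssim(L(x,2r)+h)^\gamma$ on $B(x,2r)$, and (b) follows from Proposition~\ref{prop:super}(b).

Let $p<n$.
Take $y=f(x)$ in the first estimate of Proposition~\ref{prop:super}(a), and let $h\to0$.
We obtain $L(x,2r)\lesssim L(x,r)$.
By iteration, if $f$ is constant near a point $x'$, then it is constant on $B(x',\rho)$ whenever $\overline B(x',16\rho)\subset\Omega$.
So the interior of each fiber is closed in $\Omega$, and thus empty.
This gives $L(x,r)>0$.
For arbitrary $y$, some point of $\overline B(x,r)$ satisfies $|f-y|\ge L(x,r)/2$, whence $\inf_{B(x,r)}v\lesssim L(x,r)^\gamma$.
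The second estimate of Proposition~\ref{prop:super}(a) completes the proof.
\end{proof}

From now on we fix a ball $B$, of radius $r_0$, with $\overline{32B}\subset\Omega$.
Constants may now depend on $f$ and $B$ as well.

\begin{lemma}\label{lem:local}
For $y\in\R^n$, $h>0$, $x\in B$ and $0<r\le r_0$, we have
\begin{gather}
\mu\bigl(2B\cap f^{-1}(B(y,h))\bigr)\lesssim h^n,\label{eq:mass}\\
r^{n-p}L(x,r)^p\lesssim\mu(B(x,r)).\label{eq:lowermass}
\end{gather}
If $p>n$, then $|Df|\lesssim1$ almost everywhere in $B$.
If $p<n$, then
\begin{equation}\label{eq:colip}
1\lesssim L(x,r)/r\lesssim|Df(x)| ,
\end{equation}
where the second inequality holds at points of differentiability.
\end{lemma}

\begin{proof}
Estimate \eqref{eq:mass} follows from Lemma~\ref{lem:mass}; for $h>1$ it is trivial.
For $p>n$, \eqref{eq:lowermass} is Morrey's inequality.
For $p<n$, it follows from \eqref{eq:osc} and $L(x,r)\lesssim L(x,r/2)$.

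Let $s\le r$ with $L(x,s)>0$.
Apply Lemma~\ref{lem:mass} with $y=f(x)$ and $h=2L(x,s)$, so that $B(x,s)\subset E$, and combine it with \eqref{eq:lowermass} at radius $s$.
If $p>n$, the choice $r=r_0$ gives $L(x,s)\lesssim s$.
If $p<n$, we get $L(x,r)/r\lesssim L(x,s)/s$.
Letting $s\to0$ gives the second inequality in \eqref{eq:colip}.
The choice $r=r_0$ gives the first, since $L(\cdot,r_0)$ is continuous and positive on $\overline B$.
\end{proof}

\subsection{Descending induction}

For a multi-index $I=(i_1<\dots<i_j)$, write $\dd f_I=\dd f_{i_1}\wedge\dots\wedge\dd f_{i_j}$.
By \eqref{eq:sigma} and Lemma~\ref{lem:local}, the forms $\sigma\,\dd f_I$ with $|I|\le n-1$ belong to $L^{p'}(B)$.
The equations $\div V_i=0$ say that they are closed, in the sense of distributions, when $|I|=n-1$.
We now remove the factors $\dd f_i$ one at a time.

\begin{proposition}\label{prop:descent}
Suppose that $p\ge n-2$ or that $f\in W^{1,n-2}_\loc$.
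Then $\sigma\,\dd f_I$ is closed in $B$ for every $I$ with $0\le|I|\le n-1$.
In particular, $\sigma$ is constant almost everywhere in $B$.
\end{proposition}

\begin{proof}
Let $0\le j\le n-2$, and assume the claim for multi-indices of length $j+1$.
Fix $I$ with $|I|=j$ and set $\Xi=\sigma\,\dd f_I$.
It is enough to prove that
\begin{equation}\label{eq:goal}
\int_B\Xi\wedge\dd\omega\wedge\dd x_K=0
\end{equation}
for every smooth $1$-form $\omega$ with compact support in $B$ and every multi-index $K$ of length $n-j-2$.
Constants may depend on $\omega$, but not on the small parameter $h\in(0,1)$ below.

\smallskip
\emph{Step 1: a partition of unity along the fibers.}
Let $a$ range over the lattice $(h/\sqrt n)\mathbb Z^n$.
Take a smooth partition of unity $\{\varphi_a\}$ on $\R^n$ with $\supp\varphi_a\subset B(a,h)$ and $|\nabla\varphi_a|\lesssim1/h$.
A \emph{cell} is a connected component $U$ of $2B\cap f^{-1}(B(a,2h))$, labelled by $a$.
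Cells have bounded overlap.
For each cell, set
\[
U'=\{x\in U\cap B:|f(x)-a|<h\},
\qquad
\zeta_U=\mathbf 1_U\,\varphi_a\circ f .
\]
Near each point of $2B$, the function $\zeta_U$ equals either $\varphi_a\circ f$ or $0$.
These functions form a locally finite partition of unity, and $|\nabla\zeta_U|\lesssim\mathbf 1_{U'}|Df|/h$ in $B$.
Therefore the integral in \eqref{eq:goal} is the sum over all cells of
\[
E_U=\int_B\Xi\wedge\dd(\zeta_U\,\omega)\wedge\dd x_K .
\]

For smooth $\varphi$, we have $\Xi\wedge\dd(\varphi\circ f)=\sum_i(\partial_i\varphi\circ f)\,\Xi\wedge\dd f_i$.
The forms $\Xi\wedge\dd f_i$ are in $L^{p'}$, and they are closed by the induction hypothesis.
Hence the differential of this sum is
\[
\sum_{i,l}(\partial_l\partial_i\varphi\circ f)\,\dd f_l\wedge\Xi\wedge\dd f_i=0 .
\]
Since being closed is a local property, $\Xi\wedge\dd\zeta_U$ is closed in $B$.
Consequently, for every Lipschitz function $\psi$ with compact support in $B$,
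\begin{equation}\label{eq:gauge}
E_U=\int_B\Xi\wedge\bigl(\zeta_U\,\dd\omega+\dd\zeta_U\wedge(\omega-\dd\psi)\bigr)\wedge\dd x_K .
\end{equation}
We are free to choose a different $\psi$ for each cell.

\smallskip
\emph{Step 2: a packing inequality.}
For $x\in B$, let
\[
\rho(x)=\max\{r\le r_0:L(x,r)\le h\}.
\]
This is a positive Borel function.
If $x\in U'$, then $B(x,\rho(x))\subset U$.
We claim that, if $x_i\in U'$, $\rho_i=\rho(x_i)$, and the balls $B(x_i,\rho_i)$ are disjoint, then
\begin{equation}\label{eq:packing}
\sum_i(\rho_i/h)^{n-p}\lesssim1 .
\end{equation}
Indeed, if $\rho_i<r_0$, then $L(x_i,\rho_i)=h$, and the sum of these terms is bounded by \eqref{eq:lowermass} and \eqref{eq:mass}.
If $p<n$, then $\rho\lesssim h$ by \eqref{eq:colip}, so for small $h$ there are no other terms.
If $p>n$, there are at most $2^n$ other terms, and each of them is bounded.

\smallskip
\emph{Step 3: an estimate for all cells.}
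We choose $\psi$ by means of Lemma~\ref{lem:gauge} of the appendix.

Let $p<n$, and set $\kappa=\max\{n-p-1,0\}$.
Define $\tau=\min\{1,h(h/\rho)^\kappa\}$ on $U'$, and $\tau=1$ elsewhere.
For $t\le1$, the set $\{\tau<t\}$ is contained in $U'$.
By Vitali's lemma, it is covered by balls $B(x_i,5\rho_i)$ with $\tau(x_i)<t$ and with the $B(x_i,\rho_i)$ disjoint.
We have
\[
\rho_i\lesssim h(h/\rho_i)^\kappa(\rho_i/h)^{n-p}\le t\,(\rho_i/h)^{n-p}.
\]
The first inequality is an identity if $n-p\ge1$, and it follows from $\rho_i\lesssim h$ otherwise.
Thus $\sum_i\rho_i\lesssim t$ by \eqref{eq:packing}.
Lemma~\ref{lem:gauge} gives $\psi$ with $|\omega-\dd\psi|\lesssim\tau$.
By \eqref{eq:colip}, $h/\rho\lesssim|Df|$, and so $\tau\lesssim h|Df|^\kappa$ almost everywhere in $U'$.
Now $|\Xi|\lesssim|Df|^{p-n+j}$, $j\le n-2$ and $|Df|\gtrsim1$.
Hence \eqref{eq:gauge} yields
\begin{equation}\label{eq:badsmall}
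|E_U|\lesssim\int_{U'}|Df|^{q},
\qquad q=p-1+\kappa=\max\{n-2,p-1\}.
\end{equation}
The hypothesis of the proposition guarantees that $|Df|^q\in L^1(B)$.
This is the only place where it is used.

Let $p>n$, and set $\theta=(n-1)/p\in(0,1)$.
Cover $U'$ by balls $B(x_i,5\rho_i)$ with $x_i\in U'$ and with the $B(x_i,\rho_i)$ disjoint.
Since $(n-p)\theta+n(1-\theta)=1$, H\"older's inequality and \eqref{eq:packing} give
\[
\sum_i\rho_i\le\Bigl(\sum_i\rho_i^{n-p}\Bigr)^\theta\Bigl(\sum_i\rho_i^n\Bigr)^{1-\theta}
\lesssim h^{(n-p)\theta}|U|^{1-\theta}=:s_U .
\]
Apply Lemma~\ref{lem:gauge} with $\tau=\min\{1,s_U\}$ on $U'$ and $\tau=1$ elsewhere.
As $Df$ is bounded, we have $|\Xi|\lesssim|Df|^{p-n}$, and \eqref{eq:gauge} gives
\[
|E_U|\lesssim|U'\cap\mathcal R|+\frac{s_U}h\int_{U'}|Df|^{p-n+1}.
\]
By H\"older's inequality and \eqref{eq:mass}, the last integral is at most
\[
\mu(U)^{1-\theta}|U'\cap\mathcal R|^\theta\lesssim h^{n(1-\theta)}|U'\cap\mathcal R|^\theta .
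\]
The powers of $h$ cancel, and we obtain
\begin{equation}\label{eq:badlarge}
|E_U|\lesssim|U|^{1-\theta}\,|U'\cap\mathcal R|^\theta .
\end{equation}

\smallskip
\emph{Step 4: a better estimate for most cells.}
By Egorov's theorem, there are compact sets $G\subset B\cap\mathcal R$, with $|(B\cap\mathcal R)\setminus G|$ as small as we wish, that have the following properties.
For some $\Lambda\ge1$, we have $|Df|\le\Lambda$ and $|Df^{-1}|\le\Lambda$ on $G$.
Moreover, uniformly in $x_0\in G$ as $r\to0$,
\begin{gather*}
\sup_{B(x_0,r)}|f(x)-f(x_0)-Df(x_0)(x-x_0)|=o(r),\\
\int_{B(x_0,r)}\bigl(|Df-Df(x_0)|^p+|\Xi-\Xi(x_0)|^{p'}\bigr)=o(r^n).
\end{gather*}
Fix such a set $G$.
In this step, constants may also depend on $G$.

Call a cell $U$ \emph{good} if $U'$ contains a point $x_0\in G$.
If $h$ is small, then $|f-a|<2h$ on $B(x_0,h/(2\Lambda))$, and $|f-a|>2h$ on the boundary of $D=B(x_0,8\Lambda h)$.
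Since $U$ is a connected component, we get
\[
B(x_0,h/(2\Lambda))\subset U\subset D .
\]
By bounded overlap, there are $O(h^{-n})$ good cells.

For a good cell, $2D\subset B$ when $h$ is small, so we may choose $\psi$ with $\dd\psi=\omega(x_0)$ on $D$.
The form $\eta=\zeta_U(\omega-\omega(x_0))\wedge\dd x_K$ is of class $W^{1,p}$, has compact support in $\overline D$, and satisfies $|\dd\eta|\lesssim1+|Df|$.
By \eqref{eq:gauge}, and because the constant form $\Xi(x_0)$ is closed,
\[
E_U=\int_D\Xi\wedge\dd\eta=\int_D\bigl(\Xi-\Xi(x_0)\bigr)\wedge\dd\eta .
\]
By H\"older's inequality, $E_U=o(h^n)$, uniformly over the good cells.
So their total contribution tends to $0$ with $h$.

\smallskip
\emph{Step 5: conclusion.}
For the remaining cells, $U'\subset B\setminus G$.
Sum \eqref{eq:badsmall} or \eqref{eq:badlarge} over them, using bounded overlap and, in the second case, H\"older's inequality.
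Letting $h\to0$, we find that the absolute value of the integral in \eqref{eq:goal} is at most
\[
C\int_{(B\cap\mathcal R)\setminus G}|Df|^q\quad\text{if }p<n,
\qquad
C\,|(B\cap\mathcal R)\setminus G|^\theta\quad\text{if }p>n .
\]
The constant $C$ comes from Step 3 and does not depend on $G$.
Letting $G$ exhaust $B\cap\mathcal R$ proves \eqref{eq:goal}.
\end{proof}

\subsection{Light maps}

\begin{proposition}\label{prop:light}
If $f$ is light, then $\sigma$ is constant almost everywhere in $B$.
\end{proposition}

\begin{proof}
By \eqref{eq:colip} and Proposition~\ref{prop:descent}, we may assume that $p<n$ and that $\mathcal R$ has full measure in $B$.
Call a function on $2B$ \emph{basic} if it is locally of the form $\varphi\circ f$ with $\varphi$ smooth.
Smooth functions of finitely many basic functions are basic.

Basic functions separate the points of $\overline B$.
This is clear for points in different fibers.
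If $f(x)=f(x')=y$ and $x\ne x'$, let $U$ be the component of $2B\cap f^{-1}(B(y,h))$ that contains $x$.
Since $f$ is light, $U$ shrinks to $\{x\}$ as $h\to0$.
For small $h$, the function $\mathbf 1_U\,\varphi\circ f$ separates $x$ from $x'$ if $\varphi\in C_c^\infty(B(y,h))$ and $\varphi(y)=1$.
By the Stone--Weierstrass theorem, basic functions are dense in $C(\overline B)$.
In particular, there are basic cut-off functions.

Let $x_1\ne x_2$ be Lebesgue points of $\lambda$ in $B$ at which $f$ is differentiable with $J_f\ne0$.
Let $B'\Subset B$ be a ball that contains both, and set
\[
a_i(x)=x_i+Df(x_i)^{-1}\bigl(f(x)-f(x_i)\bigr)=x+o(|x-x_i|).
\]
Choose $\delta<\min\{|x_1-x_2|/3,\dist(B',\partial B)\}$ so that $|a_i(x)-x|\le|x-x_i|/2$ on $B(x_i,\delta)$.
Take basic functions $\chi_i$ that, on $\overline B$, have values in $[0,1]$, vanish outside $B(x_i,\delta)$, and equal $1$ on $B(x_i,\delta/2)$.
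Take also a map $w$ with basic components and $|w(x)-x|\le\delta/4$ on $\overline B$.
Then
\[
u=\chi_1a_1+\chi_2a_2+(1-\chi_1-\chi_2)w
\]
has basic components and equals $a_i$ near $x_i$.
Moreover, on $B$,
\begin{equation}\label{eq:close}
|u(x)-x|\le\tfrac12\min\{\delta,|x-x_1|,|x-x_2|\}.
\end{equation}

The product of $\sigma$ with any $n-1$ of the forms $\dd u_1,\dots,\dd u_n$ is in $L^{p'}_\loc$.
It is closed, by \eqref{eq:div} applied locally to a divergence-free field $W$.
If $Y\in C_c^\infty(B';\R^n)$, then $Y\circ u$ has compact support in $B$, by \eqref{eq:close}.
Testing these closed forms with the components of $Y\circ u$, we get
\[
\int_B\sigma\,J_u\,(\div Y)\circ u=0 .
\]
Let $\phi_\epsilon$ be a standard mollifier.
For small $\epsilon$, the function $\phi_\epsilon(\cdot-x_1)-\phi_\epsilon(\cdot-x_2)$ is the divergence of such a field $Y$.
So $\int_B\sigma J_u\,\phi_\epsilon(u-x_i)$ does not depend on $i$.
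By \eqref{eq:close}, the integrand vanishes outside $B(x_i,2\epsilon)$.
In this ball, $u=a_i$ and $\sigma J_u=\lambda/J_f(x_i)$.
Therefore the integral tends to $\lambda(x_i)/J_f(x_i)=\sigma(x_i)$ as $\epsilon\to0$, and $\sigma(x_1)=\sigma(x_2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}
(i)$\Rightarrow$(ii).
By Propositions~\ref{prop:descent} and~\ref{prop:light}, $\sigma$ is locally constant, and thus constant in $\Omega$.
This constant is not zero, because $f$ is not constant.
Hence $\mathcal R$ has full measure and $J_f$ has the sign of $\sigma$ almost everywhere.
Since $p\ne n$, \eqref{eq:sigma} shows that $|Df|$ is bounded above and below by positive constants.
Together with $|Df|\lesssim\ell(Df)$, this means that $f$ is BLD up to a reflection.
Finally, \eqref{eq:flux} is \eqref{eq:pullback} with $c=|\sigma|$.

(ii)$\Rightarrow$(i).
This is the theorem of Martio and V\"ais\"al\"a \cite{MV}.
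It also follows from Theorem~\ref{thmB}, because \eqref{eq:pullback} implies \eqref{eq:conformal} and the fields $A(\cdot,\nabla f_i)=\pm c\adj(Df)e_i$ are divergence free by Piola's identity.
\qed

\begin{corollary}\label{cor:metric}
Let $n\in\{3,4\}$, and let $g$ be a measurable Riemannian metric on $\Omega$ that is uniformly comparable to the Euclidean one.
If $f:(\Omega,g)\to\R^n$ is a nonconstant harmonic morphism, then $f$ is BLD up to a reflection, and $g$ is almost everywhere a constant multiple of $g_f=Df^TDf$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thmC} with $p=2$ and $A(x,\xi)=\sqrt{\det g}\,g^{-1}\xi$, extended by $\xi$ outside $\Omega$.
Identity \eqref{eq:pullback} reads $\sqrt{\det g}\,g^{-1}=c\sqrt{\det g_f}\,g_f^{-1}$.
Since $n\ne2$, taking determinants shows that $\det g/\det g_f$ is constant, and the claim follows.
\end{proof}

\section{An example and two questions}\label{s:questions}

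\subsection{The role of admissibility}
For $p=2$, admissibility cannot be dropped from Theorems~\ref{thmB} and~\ref{thmC}.
On the unit ball, let
\[
A(x,\xi)=(2+x_1)\xi+x_2(\xi_2e_1-\xi_1e_2),
\]
and let $A(x,\xi)=\xi$ elsewhere.
Then $A\in\Ap_2$, and $\div A(x,\nabla u)=(2+x_1)\Delta u$ in the ball.
So the identity of the ball is an $(A,\Delta_2)$-harmonic morphism, but neither \eqref{eq:conformal} nor \eqref{eq:pullback} holds.

\subsection{Two questions}
The exponent $n-2$ enters only through \eqref{eq:badsmall}, and we do not know whether it is needed.

\begin{question}
Does Theorem~\ref{thmC} hold for $1<p<n-2$ without further assumptions on $f$?
\end{question}

The example above shows that a constant multiplicity cannot be expected for arbitrary pairs of operators.
It does not rule out discreteness.

\begin{question}
Let $p\ne n$ and $A,A'\in\Ap_p$.
Is every nonconstant $(A,A')$-harmonic morphism discrete?
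\end{question}

\appendix
\section{A choice of gauge}

The following lemma allows us to make a $1$-form small on sets of small one-dimensional content by subtracting an exact form.
Its proof combines the dyadic approximation of paths, familiar from Young integration, with a McShane-type extension formula.

\begin{lemma}\label{lem:gauge}
Let $\omega$ be a smooth $1$-form with compact support in a ball $B\subset\R^n$, and let $C_0\ge1$.
Let $\tau:\R^n\to(0,1]$ be a Borel function.
Suppose that, for each $t\in(0,1]$, the set $\{\tau<t\}$ can be covered by countably many balls whose diameters have sum at most $C_0t$.
Then there is a Lipschitz function $\psi$ with compact support in $B$ such that
\[
|\omega-\dd\psi|\le M\tau\quad\text{almost everywhere},
\]
where $M$ depends only on $\omega$, $B$ and $C_0$.
\end{lemma}

\begin{proof}
Choose a ball $B'\Subset B$ and $\delta\in(0,1]$ with $\dist(\supp\omega,\R^n\setminus B')>\delta$.
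We claim that
\begin{equation}\label{eq:path}
\Bigl|\int_\gamma\omega\Bigr|\le M\int_\gamma\tau\,\dd s
\end{equation}
for every polygonal path $\gamma$ with an endpoint outside $B'$.
We may assume that this is the final point.

First, a path of diameter $l\le1$ has length at least $l/2$ inside $\{\tau\ge l/(2C_0)\}$.
Indeed, its projection to a suitable line is an interval of length $l$, while the projection of $\{\tau<l/(2C_0)\}$ has measure at most $l/2$.

Set $l_m=2^{-m}\delta$.
We define nested subdivisions of $\gamma$, starting with $\gamma$ itself at level $-1$.
At level $m\ge0$, cut each arc of level $m-1$ into consecutive arcs of diameter at most $l_m$, all but the last of which have diameter exactly $l_m$.
Let $N_m$ be the total number of arcs of level $m$ that are not last in their group.
By the previous paragraph,
\begin{equation}\label{eq:count}
\sum_{m\ge0}N_ml_m^2\le2\int_\gamma\ \sum_{m:\,l_m\le2C_0\tau}l_m\,\dd s\le8C_0\int_\gamma\tau\,\dd s .
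\end{equation}

Let $\gamma_m$ be obtained from $\gamma$ by replacing each arc of level $m$ with its chord.
The last chord of $\gamma_0$ misses $\supp\omega$, and so $|\int_{\gamma_0}\omega|\le\|\omega\|_\infty N_0\delta$.
For $m\ge1$, the cycle $\gamma_m-\gamma_{m-1}$ bounds a sum of $N_m$ triangles, each of diameter at most $2l_m$.
By Stokes' theorem,
\[
\Bigl|\int_{\gamma_m}\omega-\int_{\gamma_{m-1}}\omega\Bigr|\le 2\|\dd\omega\|_\infty N_ml_m^2 .
\]
Applying Stokes' theorem to the cone over each arc of level $m$, we also get
\[
\Bigl|\int_\gamma\omega-\int_{\gamma_m}\omega\Bigr|\le\|\dd\omega\|_\infty\,l_m\operatorname{length}(\gamma)\to0 .
\]
Summing over $m$ and using \eqref{eq:count}, we obtain \eqref{eq:path}.

Now define
\[
\psi(x)=\inf_\gamma\Bigl(\int_\gamma\omega+M\int_\gamma\tau\,\dd s\Bigr),
\]
where $\gamma$ ranges over the polygonal paths from a point outside $B'$ to $x$.
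By \eqref{eq:path}, we have $\psi\ge0$, and constant paths show that $\psi=0$ outside $B'$.
Appending a segment to $\gamma$, in either direction, gives
\[
\Bigl|\psi(x')-\psi(x)-\int_{[x,x']}\omega\Bigr|\le M\int_{[x,x']}\tau\,\dd s .
\]
Hence $\psi$ is Lipschitz.
Differentiating along almost every line, in a countable dense set of directions, we conclude that $|\dd\psi-\omega|\le M\tau$ almost everywhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} P. Baird and S. Gudmundsson, \emph{$p$-harmonic maps and minimal submanifolds}, Math. Ann. 294 (1992), 611--624.

\bibitem{Ce} A. V. \v{C}ernavski\u{\i}, \emph{Finite-to-one open mappings of manifolds}, Mat. Sb. 65 (107) (1964), 357--369.

\bibitem{DS} C. De Lellis and E. Spadaro, \emph{Multiple valued functions and integral currents}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015), 1239--1269.

\bibitem{Fu} B. Fuglede, \emph{Harmonic morphisms between Riemannian manifolds}, Ann. Inst. Fourier 28 (1978), no. 2, 107--144.

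\bibitem{GLM} S. Granlund, P. Lindqvist and O. Martio, \emph{Conformally invariant variational integrals}, Trans. Amer. Math. Soc. 277 (1983), 43--73.

\bibitem{HKM92} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Harmonic morphisms in nonlinear potential theory}, Nagoya Math. J. 125 (1992), 115--140.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Dover, 2006.

\bibitem{Ho} I. Holopainen, \emph{Nonlinear potential theory and quasiregular mappings on Riemannian manifolds}, Ann. Acad. Sci. Fenn. Ser. A I Math. Dissertationes 74 (1990).

\bibitem{Is} T. Ishihara, \emph{A mapping of Riemannian manifolds which preserves harmonic functions}, J. Math. Kyoto Univ. 19 (1979), 215--229.

\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y, \emph{The Wiener test and potential estimates for quasilinear elliptic equations}, Acta Math. 172 (1994), 137--161.

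\bibitem{La} V. Latvala, \emph{Fine topology and $A_p$-harmonic morphisms}, Ann. Acad. Sci. Fenn. Math. 22 (1997), 237--244.

\bibitem{Lo} E. Loubeau, \emph{On $p$-harmonic morphisms}, Differential Geom. Appl. 12 (2000), 219--229.

\bibitem{MaVe} J. Manfredi and V. Vespri, \emph{$n$-harmonic morphisms in space are M\"obius transformations}, Michigan Math. J. 41 (1994), 135--142.

\bibitem{MV} O. Martio and J. V\"ais\"al\"a, \emph{Elliptic equations and maps of bounded length distortion}, Math. Ann. 282 (1988), 423--443.

\bibitem{Re} Yu. G. Reshetnyak, \emph{Space mappings with bounded distortion}, Transl. Math. Monogr. 73, Amer. Math. Soc., 1989.

\bibitem{Ri} S. Rickman, \emph{Quasiregular mappings}, Ergeb. Math. Grenzgeb. (3) 26, Springer, 1993.

\bibitem{Se} J. Serrin, \emph{Isolated singularities of solutions of quasi-linear equations}, Acta Math. 113 (1965), 219--240.

\bibitem{TY} C. J. Titus and G. S. Young, \emph{The extension of interiority, with some applications}, Trans. Amer. Math. Soc. 103 (1962), 329--340.

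\bibitem{To} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\bibitem{Va} J. V\"ais\"al\"a, \emph{Discrete open mappings on manifolds}, Ann. Acad. Sci. Fenn. Ser. A I 392 (1966).

\bibitem{Wi} D. C. Wilson, \emph{Open mappings on manifolds and a counterexample to the Whyburn conjecture}, Duke Math. J. 40 (1973), 705--716.

\end{thebibliography}
\end{document}
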